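# Stability and Instability of Resonant Modulated Amplitude Waves for Binary Bose-Einstein Condensates in Optical Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $2\!:\!1\!:\!1$ resonant standing waves of two linearly and nonlinearly coupled Gross-Pitaevskii equations in a weak optical lattice. On the basis of simulations, Porter, Kevrekidis and Malomed classified symmetric double modes as stable, and asymmetric double modes and quadruple modes as unstable. We construct the corresponding exact solutions and determine their spectral stability on the line for almost all values of the scaled parameters. The resulting diagram differs from the reported one. Symmetric modes are stable only in an explicit window, which excludes all repulsive condensates. Asymmetric modes are stable on a nonempty open set, characterized by the discriminant of a quartic. Quadruple modes, including an additional asymmetric family, are unstable for almost all parameters. The proofs cover all Bloch wavenumbers and give the leading-order growth rate. They extend to any number of components, and we use them to obtain stable ternary waves.

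## I. Introduction

A cigar-shaped Bose-Einstein condensate (BEC) with $N$ hyperfine components is governed, in mean-field theory, by $N$ Gross-Pitaevskii equations. Collisions couple the components nonlinearly, and a resonant electromagnetic field couples them linearly. When these couplings and the optical lattice (OL) are all weak compared with the recoil energy, the equations read

$$
i\partial_t\psi_j=-\partial_x^2\psi_j+\epsilon\Big[-2v\cos(2x)\,\psi_j+\sum_l\alpha_{jl}\psi_l+\sum_l g_{jl}|\psi_l|^2\psi_j\Big]. \tag{1}
$$

Here $0<\epsilon\ll1$, $v\neq0$, and the matrices $\mathcal A=(\alpha_{jl})$ and $(g_{jl})$ are real and symmetric. In the binary case, $g_{11}=g_{22}=g$, $g_{12}=h$, $\alpha_{jj}=0$ and $\alpha_{12}=\alpha>0$.

Porter, Kevrekidis and Malomed [1] used averaging to find modulated amplitude waves (MAWs) of the binary system with twice the period of the OL. Their main conclusion, drawn from simulations, was that double modes with equal amplitudes are stable, whereas double modes with unequal amplitudes and quadruple modes are unstable.

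Several related problems have been studied. For one component, averaging gives rigorous existence results for MAWs [2], and the dynamical instability of repulsive Bloch waves near the zone edge is well known [3]. Bronski and Rapti [4] proved a sufficient condition for modulational instability. Stable attractive waves with nodes were found numerically in [5]. Without a lattice, Gallay and Hărăguş [6] proved that small periodic waves are spectrally stable for repulsion and unstable for attraction. In optics, de Sterke [7] analyzed continuous waves of the coupled-mode equations for a Bragg grating.

For two components, there are exact elliptic solutions [8,9], stability criteria in the tight-binding limit [10], and computed instability diagrams for Rabi-coupled Bloch states [11]. We know of no proof of stability on the line for the resonant waves of [1], and no sharp classification of them.

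In this work, we give such a classification. For fixed scaled parameters and all sufficiently small $\epsilon$, we prove the following.

1. Symmetric double modes are spectrally stable inside the window (16) and unstable outside its closure. In particular, they are unstable whenever $g+h>0$.
2. Asymmetric double modes are spectrally stable under conditions (18) and (20), and in particular throughout the explicit region (19). For almost all other parameters they are unstable.
3. All quadruple modes are unstable for almost all parameters.

The first two statements correct the conclusions of [1]. The third proves the remaining one outside a null set.

A leading-order calculation cannot by itself establish stability. Higher-order terms could produce weak instabilities, and the coupled-mode approximation fails for side bands with wavenumber of order $\sqrt\epsilon$. We overcome both difficulties by counting the real eigenvalues of the exact problem.

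Section II lists all resonant MAWs. In Section III, we derive the stability criteria, and in Section IV, we apply them to binary BECs. Section V concerns ternary BECs, and Section VI contains our conclusions. The Appendix shows that the exceptional parameter sets are null.

## II. Modulated Amplitude Waves

We seek solutions $\psi=R(x)e^{-i(1+\epsilon m)t}$ with $R$ real and $R(x+\pi)=-R(x)$. The constant $m$ is the detuning. Define

$$
\begin{aligned}
\mathcal L_\pm&=-\partial_x^2-1+\epsilon W_\pm,\\
W_-&=\mathcal A-m-2v\cos2x+\operatorname{diag}\Big(\sum_lg_{jl}R_l^2\Big),\\
(W_+)_{jl}&=(W_-)_{jl}+2g_{jl}R_jR_l .
\end{aligned}\tag{2}
$$

The stationary equation is $\mathcal L_-R=0$, and its linearization is $\mathcal L_+$.

On antiperiodic functions, $-\partial_x^2-1$ is invertible on the complement of the harmonics $\cos x$ and $\sin x$. Lyapunov-Schmidt reduction therefore gives, for solutions of bounded amplitude,

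$$R=2(X\cos x+Y\sin x)+O(\epsilon),\qquad z=X+iY\in\mathbb C^N,$$

together with an equation for $(X,Y)$ that is analytic in $\epsilon$. At $\epsilon=0$, this is the equilibrium condition of the averaged system.

Let $M_\pm$ be the real symmetric $2N\times2N$ matrices obtained by projecting $W_\pm|_{\epsilon=0}$ onto these two harmonics. The Jacobian of the reduced equation is $M_+$. Hence each equilibrium with $\det M_+\ne0$ continues to a locally unique exact MAW, analytic in $\epsilon$.

For $N=2$, let $\sigma_1,\sigma_3$ be Pauli matrices, and put

$$p=\frac{g+h}2,\quad d=\frac{g-h}2,\quad P=\frac{3g+h}2,\quad Q=\frac{3g-h}2,\quad n=|z|^2,\quad n_j=z^\dagger\sigma_jz .$$

The equilibrium condition consists of

$$-mz_1-v\bar z_1+\alpha z_2+3g|z_1|^2z_1+h(2|z_2|^2z_1+z_2^2\bar z_1)=0$$

and its counterpart with $1\leftrightarrow2$. Equivalently,

$$(Pn-m+T)z=v\bar z,\qquad T=(\alpha+hn_1)\sigma_1+Qn_3\sigma_3. \tag{3}$$

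Thus $X$ and $Y$ belong to eigenspaces of one symmetric matrix, with the distinct eigenvalues $\pm v$. They are therefore orthogonal. Up to the reflection $x\to-x$,

$$X=\sqrt\xi\,\mathbf e,\quad Y=\sqrt\eta\,\mathbf f,\qquad \mathbf e=(\cos\vartheta,\sin\vartheta),\quad \mathbf f=(-\sin\vartheta,\cos\vartheta).$$

Write $s=\sin2\vartheta$, $c=\cos2\vartheta$, $\Delta=\xi-\eta$ and $\beta=s\alpha$. Then $n=\xi+\eta$ and $(n_1,n_3)=\Delta(s,c)$. The condition $\mathbf f\cdot T\mathbf e=0$ becomes

$$c\,(\alpha-3d\Delta s)=0 .$$

The eigenvalue of $T$ on $\mathbf e$ is $\beta+h\Delta$ if $c=0$, and $Q\Delta$ otherwise. The eigenvalue on $\mathbf f$ is its negative.

A shift of $x$ by $\pi/2$ exchanges the two harmonics and reverses the sign of $v$, so we may assume $\xi>0$. Equation (3) then yields the complete list of nonzero equilibria.

| Family | Shape | Amplitudes |
|---|---|---|
| Symmetric double | $\eta=0,\ s=\pm1$ | $3pn=m+v-\beta$ |
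| Asymmetric double | $\eta=0,\ c\ne0$ | $3gn=m+v,\quad 3dns=\alpha$ |
| Symmetric quadruple | $\eta>0,\ s=\pm1$ | $Pn=m,\quad h\Delta=v-\beta$ |
| Asymmetric quadruple | $\eta>0,\ c\neq0$ | $Pn=m,\quad Q\Delta=v,\quad 3d\Delta s=\alpha$ |

The first three families appear in [1], where $A=2X$ and $B=2Y$. The fourth appears there only for $\alpha=0$. It exists when $|\alpha/(3d)|<|v/Q|<m/P$.

## III. Side-Band Perturbations

In this section, $N$ is arbitrary, and $W_\pm$ may be any bounded, real symmetric, $\pi$-periodic matrix functions that depend analytically on $\epsilon$.

### A. The Reduced Equations

Perturb $R$ to $R+u+iw$. To first order, $u_t=\mathcal L_-w$ and $w_t=-\mathcal L_+u$. Setting $(u,w)=e^{-i\omega t}(U_+,-iU_-)$ gives

$$(\mathcal H-\omega J)U=0,\qquad \mathcal H=\begin{pmatrix}\mathcal L_+&0\\0&\mathcal L_-\end{pmatrix},\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{4}$$

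By Floquet theory, the spectrum on $L^2(\mathbb R)$ is the union of the discrete spectra on the spaces spanned by $e^{i(\ell+q)x}$, with $\ell$ odd and $|q|\le1$. Complex conjugation allows us to take $0\le q\le1$. Each of these spectra is invariant under $\omega\to-\omega$.

The growth rate is $\Gamma(\epsilon)=\sup|\operatorname{Im}\omega|$. We call the wave *stable* if $\Gamma(\epsilon)=0$, and *unstable* otherwise.

As in [6], we compare (4) with the constant-coefficient problem, whose levels are $E_\ell=(\ell+q)^2-1$. If $\omega$ is not real, then $\langle U,JU\rangle=0$, so the components of $U$ in the eigenspaces $J=\pm1$ have equal norms. Hence $\omega$ lies within $O(\epsilon)$ both of some $E_\ell$ and of some $-E_{\ell'}$.

Now $E_{\pm1}=q^2\pm2q$, and all other levels are at least 3. Thus $\ell,\ell'\in\{\pm1\}$, and $2q^2\le|E_\ell+E_{\ell'}|=O(\epsilon)$. In the variables

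$$k=2q/\epsilon,\qquad\delta=q^2/\epsilon,\qquad\nu=\omega/\epsilon,$$

every non-real eigenvalue satisfies, after a possible change of its sign,

$$\delta\le C,\qquad|\nu-k|\le C, \tag{5}$$

with $C$ independent of $\epsilon$. In particular, we need only consider $q\le1/2$.

For $|q|\le1/2$, the harmonics with $|\ell|\ge3$ have $E_\ell\ge21/4$. Their block of $\mathcal H-\omega J$ is invertible for $|\omega|\le2$, and positive definite if $\omega$ is also real. Eliminating this block and dividing by $\epsilon$ leaves the exact Schur complement

$$\mathcal P(k,\nu)+\delta+\epsilon\Theta(q,\omega,\epsilon), \tag{6}$$

where

$$\mathcal P=\begin{pmatrix}L_+(k)&-\nu\\-\nu&L_-(k)\end{pmatrix},\qquad L_\pm(k)=M_\pm+k\Sigma,\qquad \Sigma=\begin{pmatrix}0&-iI_N\\ iI_N&0\end{pmatrix}.$$

The matrix $\Sigma$ represents $-i\partial_x$ on $\cos x$ and $\sin x$. The remainder $\Theta$ is analytic and uniformly bounded. It is Hermitian for real $\omega$ and block diagonal at $\omega=0$. The roots of $\det\mathcal P=0$ are the square roots of the eigenvalues of $L_-L_+$. For $N=1$, this is the Bragg-grating dispersion relation studied in [7].

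To treat large $k$, use the unitary substitution $(U_+,U_-)=(Z_1+Z_2,\ \Sigma(Z_1-Z_2))/\sqrt2$. It turns $\mathcal P+\delta$ into

$$\begin{pmatrix}F+\delta+(k-\nu)\Sigma&G\\G&F+\delta+(k+\nu)\Sigma\end{pmatrix}, \tag{7}$$

where

$$F=\tfrac12(M_++\Sigma M_-\Sigma),\qquad G=\tfrac12(M_+-\Sigma M_-\Sigma)$$

are real and symmetric.

### B. Growth Rates

Let $\Lambda$ be the supremum of $|\operatorname{Im}\nu|$ over two sets: the roots of $\det\mathcal P(k,\nu)=0$ with $k\ge0$, and the eigenvalues of $\Sigma(F+\delta)$ with $\delta\ge0$.

**Proposition 1.** *The growth rate satisfies $\Gamma(\epsilon)=\epsilon\Lambda+o(\epsilon)$.*

*Proof.* If $\epsilon\to0$ with $k$ convergent, then $\delta=\epsilon k^2/4\to0$, and the determinant of (6) tends to $\det\mathcal P$.

If instead $k\to\infty$ with $\delta$ convergent, write $\nu=k+\tilde\nu$. By (7), the determinant divided by $\det(2k\Sigma)$ tends to $\det(F+\delta-\tilde\nu\Sigma)$.

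Both limits are locally uniform in the frequency. Hurwitz's theorem gives $\liminf\Gamma/\epsilon\ge\Lambda$. By (5), every sequence of non-real eigenvalues has a subsequence of one of these two kinds, which gives $\limsup\Gamma/\epsilon\le\Lambda$. ∎

Two consequences of $\Lambda=0$ will serve as tests:

$$\det L_+(k)\,\det L_-(k)\ge0\quad\text{for all }k\ge0, \tag{8}$$

$$\det(F+\delta)\ge0\quad\text{for all }\delta\ge0. \tag{9}$$

The first holds because the eigenvalues $\nu^2$ of $L_-L_+$ are nonnegative. It is a matrix relative of the band condition in [4]. For the second, $\Sigma(F+\delta)$ is a purely imaginary matrix, so its real eigenvalues come in pairs $\pm\tilde\nu_j$. Since $\det\Sigma=(-1)^N$, we have $\det(F+\delta)=\prod_{j=1}^N\tilde\nu_j^2$.

### C. Exact Stability

**Proposition 2.** *The growth rate $\Gamma(\epsilon)$ vanishes for all sufficiently small $\epsilon$ if the following conditions hold.*

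*(i) For each sign, either $\det L_\pm(k)$ has no zero on $[0,\infty)$, or $\mathcal L_\pm$ has an antiperiodic null vector for all small $\epsilon$ and the polynomial $k^{-2}\det L_\pm(k)$ has no zero on $[0,\infty)$.*

*(ii) $F$ is positive definite.*

*(iii) For each $k\ge0$, there is a $\nu\ge0$ at which $\mathcal P(k,\nu)$ has at least $3N$ positive eigenvalues.*

*Proof.* Fix $0<q\le1/2$. For real $\omega$, let $\lambda_1(\omega)\le\lambda_2(\omega)\le\cdots$ be the eigenvalues of the self-adjoint operator $\mathcal H-\omega J$. We count zeros of these continuous curves, a device from graphical Krein signature theory [12]. For $|\omega|\le2$, the numbers of negative and zero eigenvalues are those of (6). We examine three values of $\omega$.

*At $\omega=0$,* the matrix (6) splits into the blocks $L_\pm(k)+\delta+O(\epsilon)$. Since $\delta=qk/2\le k/4$, the term $k\Sigma$ dominates for $k\ge k_0$, with $k_0$ independent of $\epsilon$. Each block is then invertible and has $N$ negative eigenvalues.

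For $|k|\le k_0$, the determinant of each block is analytic in $(k,\epsilon)$. It is even in $k$, by complex conjugation. Under the second alternative in (i), it vanishes at $k=0$ for all $\epsilon$, and so is divisible by $k^2$. Under either alternative, compactness shows that it has no zero in $(0,k_0]$ for small $\epsilon$. The inertia is therefore constant for $k>0$, and $\lambda_{2N}(0)<0$.

*At an intermediate frequency,* we obtain the opposite sign. For large $k$, take $\nu=k$ and restrict (7) to the $3N$-dimensional subspace $\Sigma Z_2=Z_2$. By (ii), the restriction is positive definite, uniformly in large $k$ and $\delta\ge0$.

On the remaining compact interval of $k$, condition (iii) and continuity provide a bounded choice of $\nu$ for which $3N$ eigenvalues of $\mathcal P$ exceed a fixed positive constant. Adding $\delta\ge0$ only raises them, and the term $\epsilon\Theta$ is uniformly small. In both ranges, $\omega_*=\epsilon\nu$ lies in $(0,2)$ and $\lambda_{N+1}(\omega_*)>0$.

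*At $\omega=2$,* the unperturbed operator has the $2N$ eigenvalues $E_{\pm1}-2\le-3/4$. Hence $\lambda_{2N}(2)<0$.

Each of $\lambda_{N+1},\dots,\lambda_{2N}$ therefore vanishes in $(0,\omega_*)$ and again in $(\omega_*,2)$. With the symmetry $\omega\to-\omega$, this gives at least $4N$ real eigenvalues of (4) in $(-2,2)$, counted with geometric multiplicity.

At $\epsilon=0$, the operator $J\mathcal H$ is self-adjoint, and its spectrum is at distance at least $3/4$ from the circle $|\omega|=2$. It has $4N$ eigenvalues inside this circle. The total algebraic multiplicity inside remains $4N$ for small $\epsilon$, so all these eigenvalues are real. By (5), there are no other non-real eigenvalues.

All the smallness conditions were uniform in $q$. The case $q=0$ follows by continuity of eigenvalues. ∎

### D. A Comparison Test

In most of our applications, a unitary change of basis gives

$$L_\pm(k)=\begin{pmatrix}-a_\pm&k\\k&b_\pm\end{pmatrix} \tag{10}$$

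with real symmetric $N\times N$ blocks. For waves with $Y=0$, the basis is $(\cos x,\ i\sin x)$. In this form,

$$F=\tfrac12\operatorname{diag}(b_--a_+,\ b_+-a_-),\qquad\det L_\pm=(-1)^N\det(k^2+a_\pm b_\pm). \tag{11}$$

**Lemma.** *Suppose that there are numbers $\rho_1,\rho_2$ such that*

$$0\le a_-<\rho_1<b_+,\qquad0<a_+<\rho_2<b_- . \tag{12}$$

*If $a_-$ is singular, suppose also that its kernel is one-dimensional and that $\mathcal L_-$ has an antiperiodic null vector for all small $\epsilon$. Then conditions (i)–(iii) hold.*

*Proof.* The eigenvalues of $a_\pm b_\pm$ are positive, apart from a possible simple zero of $a_-b_-$. Thus (11) gives (i) and (ii).

Now replace $a_-,b_+$ by $\rho_1$, and $a_+,b_-$ by $\rho_2$. This strictly decreases $\mathcal P$. The new matrices satisfy $L_-L_+=k^2+\rho_1\rho_2$. At $\nu=(k^2+\rho_1\rho_2)^{1/2}$, their Schur complement $L_--\nu^2L_+^{-1}$ vanishes. The new $\mathcal P$ therefore has $N$ positive and $2N$ zero eigenvalues, which proves (iii) for the original one. ∎

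## IV. Stability of the Subharmonic Resonances

We return to $N=2$, for which

$$
\begin{aligned}
W_-&=\alpha\sigma_1-m-2v\cos2x+p|R|^2+d(R\cdot\sigma_3R)\sigma_3,\\
W_+&=W_-+2pRR^T+2d(\sigma_3R)(\sigma_3R)^T .
\end{aligned}\tag{13}
$$

In the frame $(\mathbf e,\mathbf f)$,

$$\sigma_1=\begin{pmatrix}s&c\\c&-s\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}c&-s\\-s&-c\end{pmatrix}.$$

On the harmonics $(\cos x,\sin x)$, the functions $4\cos^2x$, $4\sin^2x$ and $4\cos x\sin x$ project to $\operatorname{diag}(3,1)$, $\operatorname{diag}(1,3)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. All the matrices below follow from these rules and the table in Section II.

Statements about stability refer to fixed $(g,h,\alpha,v,m)$ and all sufficiently small $\epsilon$. "Almost all" refers to Lebesgue measure on these five parameters.

### A. Symmetric Double Modes

Let $g+h\ne0$, and define

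$$\gamma=-pn=(\beta-m-v)/3,\qquad\theta=dn .$$

Here $\beta=\alpha$ for in-phase components and $\beta=-\alpha$ for out-of-phase components.

The ansatz $R=r(x)\mathbf e$ reduces the stationary problem to a scalar one. Moreover, (13) is then exactly diagonal in the frame $(\mathbf e,\mathbf f)$. The two resulting scalar problems have

$$\mathbf e:\quad a_-=0,\quad a_+=6\gamma,\quad b_-=2(v+\gamma),\quad b_+=2v, \tag{14}$$

$$\mathbf f:\quad a_-=2\beta,\quad a_+=2\beta-6\theta,\quad b_-=2(v+\gamma-\beta),\quad b_+=b_-+2\theta. \tag{15}$$

Since $\gamma v\ne0$, the matrix $M_+$ in (14) is invertible, so the exact wave exists.

**Theorem 1.** *For $g\ne h$, a symmetric double mode is stable if*

$$0<2\gamma<v\qquad\text{and}\qquad\max(0,3\theta)<\beta<\tfrac12\big[v+\gamma+\min(\theta,3\theta)\big]. \tag{16}$$

*It is unstable if any of these four inequalities is strictly reversed. For $g=h$, the same holds with the conditions on $\beta$ omitted.*

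*Proof.* Conditions (16) give $0\le a_-<b_+$ and $0<a_+<b_-$ in both scalar problems. Only (14) has $a_-=0$, and there $\mathcal L_-r=0$. The Lemma proves stability. If $g=h$, then $\mathcal L_+=\mathcal L_-$ exactly in the $\mathbf f$ problem, so its frequencies are always real.

Conversely, suppose that $\Lambda=0$. In (14), $F$ has the distinct eigenvalues $v$ and $v-2\gamma$. Test (9) forces both to be nonnegative. Test (8) reads $k^2(k^2+12\gamma v)\ge0$, so $\gamma>0$.

For $\theta\neq0$, the eigenvalues of $F$ in (15) are the distinct numbers $v+\gamma-2\beta+\theta$ and $v+\gamma-2\beta+3\theta$. They too must be nonnegative, which gives the upper bound on $\beta$.

It remains to show that $a_\pm\ge0$ in (15). If $a_-<0$, then $b_-=2(v+\gamma)-a_->0$. If $a_+<0\le a_-$, then $\theta>0$ and $2b_+\ge a_-+b_+=2(v+\gamma+\theta)>0$. In either case, one of the products $a_\pm b_\pm$ is negative, and (8) requires

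$$a_+b_+=a_-b_-<0 .$$

Substituting $a_+=a_--6\theta$ and $b_-=b_+-2\theta$ gives $a_-=3b_+$, whence $b_-b_+<0$. But $b_-b_+$ is an eigenvalue of $L_-(0)L_+(0)$, which contradicts $\Lambda=0$. ∎

A stable symmetric wave must therefore have $g+h<0$, with its density concentrated in the lattice wells. Unless $g=h$, its components must also be in phase.

The example reported as stable in Fig. 1 of [1] has $g=h>0$, so it belongs to a family that is unstable for small $\epsilon$. The instability has growth rate $O(\epsilon)$ and involves long side bands, so a simulation of limited duration and size can miss it.

### B. Asymmetric Double Modes

Now define

$$\gamma=-gn=-(m+v)/3,\qquad\theta=dn,\qquad s=\alpha/(3\theta),\qquad|s|<1.$$

The blocks in (10) are

$$
\begin{aligned}
a_-&=6\begin{pmatrix}0&0\\0&\theta\end{pmatrix},&
b_-&=2\begin{pmatrix}v+\gamma+\theta s^2&\theta sc\\\theta sc&v+\gamma-\theta-\theta s^2\end{pmatrix},\\
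a_+&=6\begin{pmatrix}\gamma+\theta s^2&\theta sc\\\theta sc&\theta c^2\end{pmatrix},&
b_+&=2\begin{pmatrix}v&0\\0&v+\gamma-\theta\end{pmatrix}.
\end{aligned}\tag{17}
$$

Since $\det a_+=36\gamma\theta c^2$, the exact wave exists whenever $\gamma(v+\gamma-\theta)\ne0$. With $\mathbf u=(s,c)^T$, the two blocks of $F$ are

$$\operatorname{diag}(v-2\gamma,\ v+\gamma-2\theta)-2\theta\,\mathbf u\mathbf u^T\qquad\text{and}\qquad\operatorname{diag}(v,\ v+\gamma-4\theta).$$

The conditions $\gamma>0$, $\theta>0$ and $F>0$ are together equivalent to

$$h<g<0,\qquad v>\max(2\gamma,\ 4\theta-\gamma),\qquad\frac{s^2}{v-2\gamma}+\frac{c^2}{v+\gamma-2\theta}<\frac1{2\theta}. \tag{18}$$

A simpler, stronger condition is

$$h<g<0,\qquad v>2\gamma+5\theta. \tag{19}$$

Finally, the eigenvalues of $L_-L_+$ are $k^2+t$, where $t$ runs over the roots of the real quartic

$$\Phi(t,k^2)=\det\begin{pmatrix}t-a_-a_+&-k(b_+-a_-)\\-k(b_--a_+)&t-b_-b_+\end{pmatrix}.$$

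Let $\mathcal D(k)$ be its discriminant with respect to $t$, and consider the condition

$$\mathcal D(k)>0\quad\text{for all }k\ge0. \tag{20}$$

**Theorem 2.** *An asymmetric double mode is stable if (19) holds. It is also stable if (18) and (20) hold. For almost all parameters, (18) and (20) are necessary for stability.*

*Proof.* Under (19),

$$a_+\le6(\gamma+\theta)<2(v+\gamma-2\theta)\le b_-,\qquad a_-\le6\theta<b_+ .$$

Also $a_+>0$, and $a_-\ge0$ has a one-dimensional kernel. The Lemma applies.

Next assume (18) and (20). Then $b_->a_+>0$ and $b_+>a_-\ge0$, which gives conditions (i) and (ii).

To verify (iii), first take $k$ large. The matrix $\mathcal P(k,\nu)$ has four negative eigenvalues at $\nu=0$, at most two nonpositive ones at $\nu=k$, and four negative ones as $\nu\to\infty$. The nonnegative roots of its determinant therefore satisfy $0<\nu_1<\nu_2<k<\nu_3<\nu_4$.

As $k$ decreases, the numbers $\nu_j^2$ stay distinct by (20), and hence stay real. By (i), they stay positive for $k>0$. Thus $\mathcal P$ is invertible along the curve $\nu=(\nu_2+\nu_3)/2$ for all $k\ge0$. Along this curve it keeps the inertia it has at $\nu=k$ for large $k$. This proves (iii), and stability follows.

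For necessity, call an equilibrium *generic* if

- $M_+$ and $F$ are invertible,
- $F$ has simple eigenvalues, and
- $k^{-2}\det L_+\det L_-$, a cubic in $k^2$, has simple roots.

The Appendix shows that this holds for almost all parameters. For a generic equilibrium, tests (8) and (9) give

$$\Lambda=0\ \Longrightarrow\ F>0,\text{ and neither }a_+b_+\text{ nor }a_-b_-\text{ has a negative eigenvalue}. \tag{21}$$

Assume $\Lambda=0$, so that $v>0$. There are three cases.

- If $\theta<0$ and $\gamma<0$, then $a_+<0$. Since $b_+$ has a positive eigenvalue, $a_+b_+$ has a negative one.
- If $\theta<0$ and $\gamma>0$, then $a_-b_-$ has the negative eigenvalue $12\theta(v+\gamma-\theta-\theta s^2)$.
- If $\theta>0$, then $b_+>a_-\ge0$. Now (21) forces $a_+>0$, so $\gamma>0$.

Only the last case is possible, and (18) follows.

If $\mathcal D(k)<0$ for some $k$, the quartic has non-real roots, so $\Lambda>0$. The remaining possibility, that $\Lambda=0$ and $\mathcal D$ has a zero on $[0,\infty)$, occurs only on a null set, as shown in the Appendix. ∎

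For example, take $(g,h,\alpha,v,m)=(-1,-2,1,5,-8)$. Then $n=1$, $\gamma=1$, $\theta=1/2$ and $s=2/3$, so (19) holds. Stable asymmetric waves thus occur on an open set, which meets the case $h=2g$ emphasized in [1]. They branch from the in-phase symmetric waves at $\alpha=3\theta$, the lower boundary for $\beta$ in (16).

### C. Quadruple Modes

**Theorem 3.** *For almost all parameters, every quadruple equilibrium continues to an exact MAW, and this MAW is unstable.*

*Proof for the symmetric family.* Use the basis $(\mathbf e\cos x,\ \mathbf f\sin x;\ i\mathbf e\sin x,\ -i\mathbf f\cos x)$, and put $\zeta=\sqrt{\xi\eta}$. We again obtain (10), with

$$
\begin{aligned}
a_-&=2d\begin{pmatrix}\eta&-\zeta\\-\zeta&\xi\end{pmatrix},&
b_-&=2\begin{pmatrix}\beta-d\xi&-d\zeta\\-d\zeta&-\beta-d\eta\end{pmatrix},\\
a_+&=-2\begin{pmatrix}3p\xi&Q\zeta\\Q\zeta&3p\eta\end{pmatrix},&
b_+&=2\begin{pmatrix}v+Q\eta&-Q\zeta\\-Q\zeta&-v+Q\xi\end{pmatrix}.
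\end{aligned}\tag{22}
$$

Suppose that the equilibrium is generic and that $\Lambda=0$, so that (21) applies. The block $(b_+-a_-)/2$ of $F$ has trace $gn$ and determinant $v(g\Delta-v)$. The other block has trace $(g+2h)n$. Therefore

$$g>0,\qquad g+2h>0,\qquad gv\Delta>v^2 .$$

In particular, $p$, $P$ and $v\Delta$ are positive.

The trace and determinant of $-a_+b_+/4$ are

$$\tau=3pv\Delta+4hQ\xi\eta,\qquad D=4hP\xi\eta\,(Qv\Delta-v^2).$$

Genericity gives $D\neq0$. If $D<0$, this matrix has a positive eigenvalue.

Suppose instead that $D>0$. Then $h>0$, because $h<0$ would give $Q>g$ and hence $D<0$. It follows that $Qv\Delta>v^2$, so $Q>0$ and $\tau>0$. Since $3p-P=h>0$,

$$\tau^2\ge48\,p\,hQ\xi\eta\,v\Delta>16\,P\,hQ\xi\eta\,v\Delta>4D .$$

Both eigenvalues are then positive. In each case $a_+b_+$ has a negative eigenvalue, contrary to (21).

*Proof for the asymmetric family.* Let $H$ and $K$ be the spatial averages of $W_-$ and $W_-e^{2ix}$ at $\epsilon=0$. Then

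$$M_-=\begin{pmatrix}H+\operatorname{Re}K&\operatorname{Im}K\\\operatorname{Im}K&H-\operatorname{Re}K\end{pmatrix}.$$

The relations $m=Pn$, $\alpha=3dn_1$, $v=Q\Delta$ and $z_1^2+z_2^2=\Delta$ give

$$H=d(-n+3n_1\sigma_1+2n_3\sigma_3),\qquad K=d\big[-2\Delta+(z_1^2-z_2^2)\sigma_3\big].$$

The polynomial $\det L_-(k)=\det(k+\Sigma M_-)$ is a monic, even quartic that vanishes at $k=0$. It therefore equals $k^2(k^2-k_*^2)$, where

$$k_*^2=\tfrac12\operatorname{tr}(\Sigma M_-)^2=\operatorname{tr}H^2-\operatorname{tr}K\bar K .$$

Using $|z_1^2-z_2^2|^2=n^2-n_1^2$ and $\Delta^2=n_1^2+n_3^2$, we find

$$k_*^2=2d^2(n^2+9n_1^2+4n_3^2)-2d^2(4\Delta^2+n^2-n_1^2)=12d^2n_1^2=\tfrac43\alpha^2 .$$

Thus $\det L_-$ changes sign at $k_*=2\alpha/\sqrt3$. Test (8) fails unless $\det L_+(k_*)=0$. By the Appendix, both $\det L_+(k_*)$ and $\det M_+$ are nonzero for almost all parameters. ∎

## V. Ternary BECs in Optical Lattices

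The criteria of Section III also produce stable waves with three or more components.

**Theorem 4.** *Suppose that the largest eigenvalue $\alpha_{\max}$ of $\mathcal A$ is simple, with unit eigenvector $\mathbf e$. Let $\alpha_{\min}$ be the smallest eigenvalue, and assume that*

$$\alpha_{\max}-\alpha_{\min}<v,\qquad g_{\mathbf e}:=\sum_{j,l}g_{jl}e_j^2e_l^2<0 .$$

*For every sufficiently small $n>0$, there is an equilibrium with $Y=0$, $X=\sqrt n\,[\mathbf e+O(n)]$ and $m+v=\alpha_{\max}+3g_{\mathbf e}n+O(n^2)$. It continues to an exact MAW that is stable for small $\epsilon$.*

*Proof.* For $Y=0$, the equilibrium condition is $a_-X=0$, where

$$a_-=m+v-\mathcal A-3\operatorname{diag}\Big(\sum_lg_{jl}X_l^2\Big).$$

Bifurcation from the simple eigenvalue $\alpha_{\max}$ gives the stated branch. On it, $a_-=\alpha_{\max}-\mathcal A+O(n)$ annihilates $X$, and its other eigenvalues lie in $(0,v)$.

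The matrix $a_+=a_--6(g_{jl}X_jX_l)$ has lowest eigenvalue $-6g_{\mathbf e}n+O(n^2)>0$, so $0<a_+<v$. Finally, $b_\pm=2v-a_-+O(n)>v$. Hence $M_+$ is invertible, and the Lemma applies with $\rho_1=\rho_2=v$. ∎

Instability also carries over. In the ternary model of [1] with $\alpha_{13}=\alpha_{23}$, the subspace $\psi_1=-\psi_2$, $\psi_3=0$ is invariant. Perturbations within it are governed by (14). The symmetric waves in this subspace, described as stable in [1], are therefore unstable for small $\epsilon$ whenever $g+g_{12}>0$.

## VI. Conclusions

We listed all equilibria of the $2\!:\!1\!:\!1$ averaged system for linearly coupled binary BECs. For almost all parameters, we continued them to exact waves and decided their spectral stability in a weak OL. Equality of the two amplitudes does not determine stability. Outside a null set, a stable wave must be a double mode with $g+h<0$, concentrated in the lattice wells. Within that class, both symmetric and asymmetric waves have open regions of stability.

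These results are spectral and asymptotic. We have not estimated how small $\epsilon$ must be, treated the exceptional null sets, or proved nonlinear stability. Non-resonant waves are also outside the scope of this analysis.

## Appendix

The last three families in Section II are parametrized by $(g,h,v,n,\vartheta)$, $(g,h,v,\sqrt\xi,\sqrt\eta)$ and $(g,h,\sqrt\xi,\sqrt\eta,\vartheta)$, respectively. The parameters $(g,h,\alpha,v,m)$ and the matrices $M_\pm$ extend to analytic functions of these variables on $\mathbb R^5$.

A nonzero analytic function has a null zero set, and smooth maps of $\mathbb R^5$ preserve null sets. It therefore suffices to show that each relevant determinant or discriminant is not identically zero. The test points need not be physically admissible.

**Asymmetric double modes.** The determinant of $M_+$ is not identically zero, by (17). At $c=0$, the eigenvalues of $F$ are

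$$v,\quad v+\gamma-4\theta,\quad v-2\gamma-2\theta,\quad v+\gamma-2\theta,$$

and the roots of the cubic are $0$, $-12v(\gamma+\theta)$ and $-12\theta(v+\gamma-2\theta)$. For general values, the former are distinct and nonzero, and the latter are distinct. This proves genericity almost everywhere.

At $s=0$, the roots of $\Phi(t,0)$ are $0$, $36\theta^2$, $4v(v+\gamma)$ and $4(v+\gamma-\theta)^2$. Hence $\mathcal D(0)\ne0$ almost everywhere.

Now suppose that $\Lambda=0$ and that $\Phi(\cdot,y)$ has a multiple root $t_0$ at some $y=k^2>0$. Then $\partial_y\Phi=0$ there, since otherwise the root would split into non-real roots for some nearby $y$.

Write $\Phi=\Phi_2y^2+\Phi_1(t)y+\Phi_0(t)$, where $\Phi_2$ is constant. The polynomial

$$\Psi(t)=\Phi_1^2-4\Phi_2\Phi_0=(\partial_y\Phi)^2-4\Phi_2\Phi$$

has degree at most four and a multiple root at $t_0$. Its quartic discriminant must therefore vanish.

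For $\theta=v=1$, $\gamma=-1$ and $s=c=1/\sqrt2$, however, (17) gives

$$\Phi=448y^2-8(7t^2-40t+198)y+t(t-18)(t-4)^2,$$

$$\Psi/64=21t^4+168t^3-108t^2-7776t+39204 .$$

Modulo 11, the last polynomial is $-t(t^3-3t^2-2t-1)$. The cubic factor has discriminant $-175\equiv1$ and does not vanish at $t=0$. Thus the discriminant of $\Psi$ is not identically zero, and the borderline case in Theorem 2 is null.

**Symmetric quadruple modes.** Here $\det M_+=16D$, which is not identically zero. At $\eta=0$, (22) shows that the eigenvalues of $F$ are

$$v,\quad g\xi-v,\quad v+(g+h)\xi,\quad h\xi-v,$$

and that the roots of the cubic are $0$, $12pv\xi$ and $4d\xi(v-h\xi)$. Genericity follows as before.

**Asymmetric quadruple modes.** The difference of the two sides of (3) is the gradient, with respect to $(X,Y)$, of

$$\mathcal E=\tfrac12(-mn-vt_3+\alpha n_1)+\tfrac14\big[Pn^2+Q(t_1^2+t_3^2)-3dn_1^2\big].$$

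Here $t_3+it_1=z_1^2+z_2^2$, and we have used $t_1^2+t_3^2=n_1^2+n_3^2$.

The gradients of $n$, $t_3$, $t_1$ and $n_1$ are twice

$$(X,Y),\qquad(X,-Y),\qquad(Y,X),\qquad(\sigma_1X,\sigma_1Y).$$

They are independent when $\xi\eta\,\Delta\,c\ne0$. In these four coordinates, $\mathcal E$ is a nondegenerate quadratic function if $PQd\ne0$. Its Hessian $M_+$ at the equilibrium is then invertible.

Finally, take $Q=0$. Then $v=0$ and $h=-3d$, and the range of $M_+$ lies in the span of $(X,Y)$ and $(\sigma_1X,\sigma_1Y)$. The bilinear form defined by $\Sigma$ vanishes on this span. Hence $(\Sigma M_+)^2=0$ and $\det L_+(k)=k^4$. In particular, $\det L_+(k_*)$ is not identically zero.
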